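# A short proof of the cell bounds for matching complexes of two-row honeycombs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jelić Milutinović, Jenne, McDonough and Vega proved that the matching complex of the $2\times1\times t$ honeycomb graph is homotopy equivalent to a complex whose positive-dimensional cells have dimension at least $2t$ and less than $7t/3+1$. We replace their case analysis by a count of vertices modulo 3. The same count lowers the upper bound to $20t/9+1$. We also give short proofs of their theorems on lines of polygons, caterpillars and perfect binary trees.

## 1. Introduction

The *matching complex* $M(G)$ of a graph $G$ is the simplicial complex whose faces are the matchings of $G$. Let $H_t$ be the $2\times1\times t$ honeycomb graph, which consists of two rows of $t$ hexagons.

**Theorem 1.** *For every $t\ge1$, the complex $M(H_t)$ is homotopy equivalent to a CW complex with one $0$-cell, all of whose other cells have dimension $d$ satisfying*
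$$2t\le d\le \frac{20t}{9}+1 .$$
*In particular, $M(H_t)$ is $(2t-1)$-connected.*

**Previous results.** Jelić Milutinović, Jenne, McDonough and Vega [9, Theorem 4.9] proved this with the range $2t\le d<7t/3+1$, partially answering a question of Jonsson. They run the Matching Tree Algorithm on the line graph of $H_t$. Their proof follows six configurations through 26 subcases and then analyses the cycles of a transition diagram.

We take this to be the main theorem of [9], and we know of no other proof of it. Later work determines the homotopy type for lines of polygons (Matsushita [13]) and gives wedge-of-spheres theorems for general line tilings and outerplanar graphs (Bayer, Jelić Milutinović and Vega [2, 3]). These results do not cover $H_t$, which is not outerplanar for $t\ge2$. Singh [14] generalized the first caterpillar formula of [9].

**What is new.** Theorem 1 contains [9, Theorem 4.9] and improves its upper bound. Our main contribution is the proof. We cut $H_t$ into paths from left to right, recording only three lengths modulo 3. Throughout this process,
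$$\text{(edges chosen)}+\left\lfloor\frac{\text{(vertices remaining)}+1}{3}\right\rfloor$$
never decreases. Only one move could decrease it, and we avoid that move by exchanging the order of two cuts. The quantity starts at $2t+1$ and increases at most once in nine columns, which gives both bounds. The only outside result used is the basic theorem of discrete Morse theory. We do not claim that the bounds are sharp.

Sections 2 and 3 contain the whole proof. Sections 4 and 5 reprove the other principal results of [9]: the bounds for lines of polygons, both explicit caterpillar formulas, and the exact connectivity for perfect binary trees.

## 2. Splitting and pruning

To *split* a graph at an edge $e$ is to branch into two cases:

- *delete* $e$, keeping its endpoints;
- *take* $e$, removing both endpoints and all edges at them.

Split repeatedly, until every branch ends in a graph that either has an isolated edge (a *dead* branch) or has no edges (a *live* branch). Isolated vertices may be discarded at any time.

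The next lemma is the standard decision-tree principle [8, 4], which also underlies [9]. We include its proof.

**Lemma 2.** *Suppose that every live branch takes at least one edge. Then $M(G)$ is homotopy equivalent to a CW complex with one $0$-cell and, for each live branch taking $k$ edges, one further cell of dimension $k-1$.*

*Proof.* A matching $\mu$ follows a unique branch: at a split at $e$, take $e$ exactly when $e\in\mu$. Only one matching follows a given live branch, namely its set of taken edges. On each dead branch, fix an isolated edge $f$ of the final graph. The matchings following that branch fall into pairs $(\mu,\mu\cup\{f\})$ with $f\notin\mu$.

This pairing is acyclic. Order the branches lexicographically, with "delete" before "take". Removing an edge from a matching never moves it to a later branch, so a closed gradient path would stay on one branch. But after adding $f$ and removing a different edge, we have a matching that contains $f$ and so is not paired upwards.

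The empty matching is paired, by hypothesis. Forman's theorem [7] says that such an acyclic pairing gives a homotopy equivalent CW complex with one $0$-cell and one further cell for each unpaired face, of the same dimension as that face. ∎

Suppose that $xyz$ is a path in which $x$ has degree 1 and $y$ has degree 2. Split at $yz$. Deleting it leaves the isolated edge $xy$, so a live branch must take it. Thus we **take one edge and lose the three vertices $x,y,z$**. We call this *pruning*.

Write $P_m$ for the path on $m$ vertices. Repeatedly pruning a component $P_m$ leaves nothing, an isolated vertex, or an isolated edge, according as $m\equiv0$, $1$ or $2$ (compare [11]). All congruences in this paper are modulo 3.

## 3. Proof of Theorem 1

Put $N=2t+1$, and draw $H_t$ as three horizontal paths, called *rows*. The top row occupies columns $0,\dots,N-1$, the middle row columns $0,\dots,N$, and the bottom row columns $1,\dots,N$. In column $i$, the *rung* $r_i$ joins the middle row to the top row if $i$ is even, and to the bottom row if $i$ is odd. There are $6t+4$ vertices. Here is $H_3$:

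```
o---o---o---o---o---o---o
|       |       |       |
o---o---o---o---o---o---o---o
    |       |       |       |
    o---o---o---o---o---o---o
0   1   2   3   4   5   6   7
```

### The sweep

The *state* $[a,b,c]_i$ is the subgraph consisting of the rungs $r_i,\dots,r_N$ and the parts of the three rows from columns $i-a$, $i-b$ and $i-c$ onwards. Here $a$ refers to the outer row that meets $r_i$, $b$ to the middle row, and $c$ to the other outer row.

We start at $H_t=[0,0,-1]_0$. In all later states, $a,b,c$ count the vertices in the three *tails* to the left of column $i$. We prune a tail as soon as it has three vertices, so these entries are reduced modulo 3 to lie in $\{0,1,2\}$.

For $i<N$, split at $r_i$. Deleting and taking it give, respectively, the moves
$$\begin{aligned}
\text{(D)}\qquad &[a,b,c]_i\to[c+1,\ b+1,\ a+1]_{i+1},\\
\text{(T)}\qquad &[a,b,c]_i\to[c+1,\ 0,\ 0]_{i+1}.
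\end{aligned}$$
Move (T) also cuts off components $P_a$ and $P_b$. On a live branch it therefore requires $a,b\le1$, and we discard these $a+b$ isolated vertices.

We make one exception, at the state $[0,0,0]_i$. If $i=N-1$, this graph is $P_5$ and the branch dies. If $i\le N-2$, we **split at $r_{i+1}$ first**. Up to reflection, the picture is as follows.

```
y---z---o---
|       |
x---*---o---
    |
u---*---o---
i  i+1 i+2
```

Taking $r_{i+1}$ removes the starred vertices. We then discard $u$ and prune $xyz$. This takes two edges and loses six vertices, giving the move
$$\text{(X)}\qquad [0,0,0]_i\to[0,0,0]_{i+2}.$$
If $r_{i+1}$ is deleted instead, we split at $r_i$. We record the result as (D) or (T) in column $i$, followed by a forced (D) in column $i+1$.

The sweep ends at a state $[a,b,c]_N=P_{a+b+2}\sqcup P_c$, whose two paths we prune. This completes the description of the splitting. It has two properties.

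**(A)** *The state $[1,1,1]$ is always followed by (D). In particular, it is never the final state.* Indeed, it arises only by (D) from $[0,0,0]$, and then the next move is forced.

**(B)** *If $r_l$ is the last rung taken before column $i$, then $b\equiv i-l-1$. Moreover, $b\in\{a,c\}$ in every state.* Indeed, both rows that meet $r_l$ were cut just before column $l+1$, and their tails have grown together since. If no rung has been taken, the top and middle tails have grown together from column $0$.

### The lower bound

Follow a live branch. Let $k$ be the number of edges taken so far, let $v$ be the number of vertices remaining, and put
$$w=3k+v+1 .$$
Initially $w=6t+5$, so $\lfloor w/3\rfloor=2t+1$. In the state $[a,b,c]_i$ we have $v+1=3(N+1-i)+a+b+c$. Hence
$$w\equiv a+b+c .$$

Pruning, (D) and (X) leave $w$ unchanged, and (T) changes it by $1-a-b$.

So $w$ falls only in a move (T) with $a=b=1$, and then it falls by 1. In that case $c\ne1$ by (A), so $w\not\equiv0$ before the move. Therefore **$\lfloor w/3\rfloor$ never decreases**. It increases, by 1, exactly in the moves (T) with $a=b=0$ and $c\equiv2$. Call these moves *jumps*, and let $J$ be their number.

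The final pruning of $P_{a+b+2}\sqcup P_c$ leaves at most one vertex. Indeed, leaving two would require $a+b=2$ and $c=1$. Since $b\in\{a,c\}$, the final state would then be $[1,1,1]$, contrary to (A). So at the end $v\le1$, and
$$k=\lfloor w/3\rfloor=2t+1+J.$$
By Lemma 2, the branch contributes a cell of dimension $d=2t+J\ge 2t$.

### The upper bound

The value $w$ rises only in a move (T) from a state $[0,0,c]_i$, where $w\equiv c$, and then it rises by 1. Suppose that $c\ne0$ and that some rung has already been taken, the last being $r_l$. By (B), $i-l\equiv1$. Also $l\ne i-1$, because (T) and (X) produce states with third entry $0$. Hence $i\ge l+4$.

After a jump in column $h$ we have $w\equiv0$. To reach the next multiple of 3, $w$ must rise from residues $0$, $1$ and $2$ in turn. Let these rises occur in columns $i_0<i_1<i_2$, the last being the next jump. The preceding paragraph gives
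$$i_2\ge i_1+4\ge i_0+8\ge h+9 .$$
All jumps lie in columns $0,\dots,2t$, so $J\le1+2t/9$. Thus $d=2t+J\le 20t/9+1$. ∎

**Example.** For $t=1$, the live branches are DTD and DDD, ending at $[1,1,0]_3$ and $[2,0,0]_3$. Neither has a jump, so $M(H_1)\simeq S^2\vee S^2$. This agrees with [9, Example 2.5].

## 4. Lines of polygons

Let $Q_{n,t}$ be the line of $t$ $2n$-gons. It consists of two paths on columns $0,\dots,(n-1)t$, joined by rungs $r_j$ in columns $j(n-1)$ for $0\le j\le t$.

**Theorem 3** ([9, Theorem 4.1 and Corollary 4.4]). *Let $n\ge3$ and $t\ge2$. If $n\equiv1$, then $M(Q_{n,t})$ is homotopy equivalent to a wedge of $t$ spheres of dimension $2(n-1)t/3$. Otherwise it is homotopy equivalent to a CW complex with one $0$-cell whose other cells have dimension $d$ satisfying*
$$\begin{aligned}
\tfrac{2nt}{3}-t\ &\le d\le\ \tfrac{2nt}{3}-\lfloor t/2\rfloor-1 &&\text{if } n\equiv0,\\
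\tfrac{(2n-1)t}{3}-\lceil t/2\rceil\ &\le d\le\ \tfrac{(2n-1)t}{3}-1 &&\text{if } n\equiv2 .
\end{aligned}$$

*Proof.* Split at $r_0,\dots,r_{t-1}$ in order, and then prune the resulting paths. Each taken rung cuts off two copies of some $P_m$ on its left. If the previous taken rung is $g$ rungs earlier, then $m=g(n-1)-1$.

On a live branch, each taken rung has $m\equiv0$ or $m\equiv1$. Let $p$ and $q$ count these two types. The last path, which contains $r_t$, leaves $\varepsilon\in\{0,1\}$ isolated vertices. If the branch takes $d+1$ edges, counting vertices gives
$$2(n-1)t+2=2(p+q)+3(d+1-p-q)+2q+\varepsilon,$$
that is,
$$3d=2(n-1)t-1+p-q-\varepsilon .$$

If $n\equiv0$, then $g=1$ gives $m\equiv1$. So no two rungs of the first type are adjacent. Thus $p\le\lceil t/2\rceil$ and $q\le t$, which gives
$$2nt-3t-2\le 3d\le 2nt-3\lfloor t/2\rfloor-1.$$

If $n\equiv2$, then $g=1$ gives $m\equiv0$. In the same way $q\le\lceil t/2\rceil$ and $p\le t$, which gives
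$$(2n-1)t-3\lceil t/2\rceil-2\le3d\le(2n-1)t-1.$$
In both cases, divide by 3, use that $d$ is an integer, and apply Lemma 2.

If $n\equiv1$, taking a second rung cuts off a path with $m\equiv2$. Taking no rung leaves a single path with $2(n-1)t+2\equiv2$ vertices. Taking exactly one rung leaves paths whose orders are all divisible by 3. So there are exactly $t$ live branches, each with $p=1$ and $q=\varepsilon=0$, and Lemma 2 gives the stated wedge. ∎

## 5. Trees

### Caterpillars

Both formulas follow directly from Barmak's star-cluster argument [1]. Donovan and Scoville [5] have also applied that argument to matching complexes. An empty wedge means a point.

**Lemma 4.** *Let $C$ be a nonempty set of vertices meeting every edge of $G$. Suppose that each $v\in C$ has an edge $\ell_v$ to a leaf outside $C$. Then $M(G)\simeq\bigvee_\mu S^{|\mu|-1}$, where $\mu$ runs over the matchings that cover $C$ and contain no $\ell_v$.*

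*Proof.* These $\mu$ are exactly the faces outside the union $U$ of the closed stars of the $\ell_v$. They are maximal faces, because $C$ meets every edge. The $\ell_v$ are pairwise disjoint, so every intersection of their stars is a cone. Hence $U$ is contractible, by the nerve theorem. Collapsing $U$ to a point gives the wedge. ∎

**Theorem 5** ([9, Theorems 5.8 and 5.16]). *Let $a_1,\dots,a_n\ge0$.*

(i) *Attach $a_i+1$ leaves to the $i$th vertex of $P_n$. The matching complex is homotopy equivalent to a wedge with $\prod_{i\in I}a_i$ spheres of dimension $(n+|I|)/2-1$ for each $I\subseteq\{1,\dots,n\}$ whose complement splits into pairs of consecutive integers.*

(ii) *Attach $a_i+1$ leaves to the $(2i-1)$st vertex $v_i$ of $P_{2n-1}$. The matching complex is homotopy equivalent to a wedge of*
$$\sum_{j\ge1}\ \sum_{i_1<\dots<i_j}(i_2-i_1)\cdots(i_j-i_{j-1})\,a_{i_1}\cdots a_{i_j}$$
*spheres of dimension $n-1$.*

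*Proof.* Apply Lemma 4, with $C$ the set of the $n$ vertices that received leaves. Let $I$ index those that $\mu$ matches to leaves. These leaves can be chosen in $\prod_{i\in I}a_i$ ways.

In (i), the other vertices of $C$ must be paired along the path. This can be done in at most one way, and then $|\mu|=(n+|I|)/2$.

In (ii), $|\mu|=n$, and each $v_i$ with $i\notin I$ is matched to the left or to the right. A "right" at $v_i$ cannot be followed by a "left" at $v_{i+1}$. Also $v_1$ cannot go left and $v_n$ cannot go right. So $I=\{i_1<\dots<i_j\}$ is nonempty, and the choices before $i_1$ and after $i_j$ are forced. Between $i_s$ and $i_{s+1}$ there is a run of lefts followed by a run of rights, which gives $i_{s+1}-i_s$ possibilities. ∎

### Perfect binary trees

Let $T_h$ be the perfect binary tree of height $h\ge1$, and put $s=\sum_{i=0}^{\lceil h/3\rceil-1}2^{h-3i-1}$. The connectivity argument below is essentially that of [9]. For sharpness we replace their induction by an explicit cycle, in the manner of Jonsson's cross-cycles [10].

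**Theorem 6** ([9, Theorems 5.18 and 5.19]). *The complex $M(T_h)$ is $(s-2)$-connected, and $\widetilde H_{s-1}(M(T_h))\ne0$.*

*Proof.* Number the levels upwards, with the leaves at level $0$. Let $C$ be the set of the $s$ vertices at levels $\equiv1$. For $v\in C$, let $\ell_v$ join $v$ to its left child. No edge meets two of the $\ell_v$. Split at all the other edges. A live branch must take an edge meeting each $\ell_v$, so it takes at least $s$ edges. Lemma 2 gives the connectivity.

For $v\in C$, let $e_v$ join $v$ to its parent if $v$ is a left child, and to its right child otherwise. The two-edge paths $\{\ell_v,e_v\}$ are vertex-disjoint. Their edges therefore span a join of $s$ copies of $S^0$ in $M(T_h)$, which is an $(s-1)$-sphere.

The face $\{e_v:v\in C\}$ of this sphere covers all vertices at levels $\equiv1$ or $2$, so it is a maximal matching. It therefore occurs in no boundary, and the fundamental cycle of the sphere is nonzero in homology. ∎

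Marietti and Testa [12, Theorem 4.13] proved that the matching complex of a forest is contractible or homotopy equivalent to a wedge of spheres. So the second assertion of Theorem 6 says that the wedge for $T_h$ contains $S^{s-1}$, which is the form stated in [9].
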